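\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[centering,width=6in]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Leb}{\mathcal L}

\title{Bi-Lipschitz embedding of sequences via nearest points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Feng, Lai and Xiong proved that if $a_n$ decreases to $0$ and $\limsup_n a_{n+N}/a_n<1$ for some $N$, then $(a_n)$ can be carried into any set of positive Lebesgue measure by a bi-Lipschitz map with derivative $1$ at the origin. We give a short proof by iterating a nearest-point rule. The same argument embeds every compact lacunary set of finite order, including some sums of three infinite sets.
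\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background}
Which patterns must occur in a large set of real numbers? A set $A\subset\R$ is called {\bf measure universal} if each measurable set of positive Lebesgue measure contains $\lambda A+t$ for some $\lambda\ne0$ and $t\in\R$. Finite sets have this property, as Steinhaus \cite{Ste20} observed, and Erd\H{o}s \cite{Erd74} conjectured that no other set does.

\medskip

It is enough to settle the conjecture for sequences $(a_n)$ decreasing to $0$. Eigen \cite{Eig85} and Falconer \cite{Fal84} did so when $a_{n+1}/a_n\to1$, and further criteria are due to Humke and Laczkovich \cite{HL98} and to Kolountzakis \cite{Kol97}. Bourgain \cite{Bou87} proved that a sum of three infinite sets is never measure universal. Geometric sequences are treated in a recent preprint of OpenAI \cite{OAI26} (see also \cite{IY26}), whose method Jiang and Xi \cite{JX26} extended to sequences with $\liminf_n a_{n+1}/a_n>0$. Burgin and Yip \cite{BY26} study polynomial and analytic copies. To our knowledge the general conjecture is still open.

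\medskip

The answer changes when more maps are allowed. A map $f\colon\R\to\R$ is {\bf bi-Lipschitz} if, for some $L\ge1$, all the quotients $|f(x)-f(y)|/|x-y|$ lie in $[L^{-1},L]$. A set $A$ is {\bf bi-Lipschitz measure universal} if each measurable set of positive measure contains $f(A)$ for some such $f$. Following a question of Xiong Jin, Feng, Lai and Xiong \cite{FLX24} showed that fast decaying sequences have this property and slowly decaying ones do not.

\subsection{Main Results}
Throughout, $(a_n)_{n=1}^\infty$ is a strictly decreasing sequence with limit $0$. We write $\Leb$ for Lebesgue measure and $d(x,K)$ for the distance from $x$ to $K$. Our main purpose is to give a simpler proof of the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{FLX24}}]\label{t:main}
Assume that, for some integer $N\ge1$,
\begin{equation}\label{e:fast}
\limsup_{n\to\infty}\frac{a_{n+N}}{a_n}<1.
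\end{equation}
Then for every measurable $E\subset\R$ with $\Leb(E)>0$ there is a bi-Lipschitz map $f\colon\R\to\R$ with $f'(0)=1$ and $f(a_n)\in E$ for every $n\ge1$.
\end{thm}

When $N=1$, one can put the origin at a density point of $E$ and move each $a_n$ separately to a nearby point of $E$. The survey \cite[Theorem 2.1(2)]{JLM24} proves this case in that way, without the conclusion $f'(0)=1$. When $N\ge2$, neighbouring terms may be extremely close, and moving them independently distorts their distance. The proof in \cite{FLX24}, the only one we know for general $N$, therefore cuts the sequence into blocks, proves a quantitative lemma that translates a whole block into $E$, and compares the translations with the gaps between blocks.

We show that the easy step can simply be repeated $N$ times, once for each residue class of indices modulo $N$. A new point copies the displacement of the nearest point already placed, and then moves to the nearest point of the target set. Egorov's theorem makes this last correction uniformly negligible. No blocks, simultaneous translations or quantitative density bounds are needed. The final step, linear interpolation, is as in \cite{FLX24}.

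\medskip

For completeness we also prove the two companion results of \cite{FLX24}. Here we keep the construction of that paper, and only remove the need for its subsequence lemma \cite[Lemma 3.1]{FLX24}.

\begin{thm}[{\cite[Theorem 1.2]{FLX24}}]\label{t:slow}
If $a_{n+1}/a_n\to1$, then some compact set of positive measure contains no bi-Lipschitz image of $(a_n)$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{FLX24}}]\label{t:iff}
Assume that there is $M\ge1$ with $a_m-a_{m+1}\le M(a_n-a_{n+1})$ whenever $m>n$. Then $(a_n)$ is bi-Lipschitz measure universal exactly when $\limsup_n a_{n+1}/a_n<1$.
\end{thm}

The nearest-point argument applies to more than sequences. We use a notion of Sj\"ogren and Sj\"olin \cite{SS81}, restricted to nested nonempty compact sets $K\subset K'$. Call $K'$ a {\bf successor} of $K$ if there is $C>0$ such that
\begin{equation}\label{e:succ}
d(x,K)\le C|x-y|\qquad\text{for all distinct }x,y\in K'.
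\end{equation}
A compact set is {\bf lacunary of finite order} if it is obtained from a single point by taking finitely many successors.

\begin{thm}\label{t:lac}
Every compact lacunary set of finite order is bi-Lipschitz measure universal. In particular, the following sets are bi-Lipschitz measure universal:
\begin{enumerate}
\item[(i)] $\bigcup_{n\ge1}3^{-n}(1+A)$, where $A=(a_n)\subset(0,1]$ satisfies \eqref{e:fast};
\item[(ii)] $S+S+S$, where $S=\{2^{-n}:n\ge1\}$.
\end{enumerate}
\end{thm}

Part (i) contains \cite[Theorem 1.4]{FLX24}, which assumes $a_1+\sum_n a_{n+1}/a_n<1/8$ and is proved there by a separate method. Part (ii) answers the question in \cite{FLX24} of whether a sum of three infinite sets can be bi-Lipschitz measure universal, and it contrasts with Bourgain's theorem. The arguments of \cite{FLX24} give two pieces of information beyond the theorems above that ours do not: $f(0)$ may be any prescribed density point of $E$, and \cite[Theorem 4.1]{FLX24} has explicit constants.

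Section~\ref{S-2} contains the whole proof of Theorem~\ref{t:main}. Theorems~\ref{t:slow} and~\ref{t:iff} are treated in Section~\ref{S-3}, and Theorem~\ref{t:lac} in Section~\ref{S-4}.

\section{The proof of Theorem \ref{t:main}}\label{S-2}

The first lemma is a uniform version of a classical fact; see \cite[Chapter I, \S2]{Ste70}.

\begin{lem}\label{l:egorov}
Every compact set $E$ of positive measure has a measurable subset $F$ of positive measure such that $d(z+h,E)=o(|h|)$ as $h\to0$, uniformly in $z\in F$.
\end{lem}

\begin{proof}
For $z\in E$, the open interval with centre $z+h$ and radius $d(z+h,E)\le|h|$ misses $E$. So $d(z+h,E)=o(|h|)$ whenever $z$ is a density point of $E$. By the Lebesgue density theorem, the lower semicontinuous functions
\[
z\mapsto\sup_{0<|h|\le 1/k}\frac{d(z+h,E)}{|h|}
\]
tend to $0$ almost everywhere on $E$ as $k\to\infty$. By Egorov's theorem they do so uniformly on a subset of positive measure.
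\end{proof}

Call $u\colon K\to\R$ {\bf flat} if $u(x)-u(y)=o(|x-y|)$ as $|x-y|\to0$, uniformly in $x,y\in K$. Call $K$ {\bf flexible} if for every measurable set $E$ of positive measure there is a flat $u$ with $x+u(x)\in E$ for all $x\in K$. A single point is flexible.

\begin{lem}\label{l:step}
Let $K\subset K'$ be nonempty compact sets with $d(x,K)\le C|x-y|$ for all distinct $x,y\in K'$. If $K$ is flexible, then so is $K'$.
\end{lem}

\begin{proof}
Let $\Leb(E)>0$. Passing to a subset, we may assume that $E$ is compact. Take $F\subset E$ from Lemma~\ref{l:egorov}, and a flat $u$ on $K$ with $x+u(x)\in F$ for all $x\in K$. For $x\in K'$, let $x^*$ be a point of $K$ nearest to $x$, and define $v(x)$ by
\[
x+v(x)=\text{a point of $E$ nearest to }x+u(x^*).
\]
We only have to check that $v$ is flat. Since $x+u(x^*)=z+h$ with $z=x^*+u(x^*)\in F$ and $h=x-x^*$, Lemma~\ref{l:egorov} gives
\[
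v(x)-u(x^*)=o(|x-x^*|)
\]
uniformly as $|x-x^*|\to0$. For distinct $x,y\in K'$, both $|x-x^*|$ and $|y-y^*|$ are at most $C|x-y|$, and hence $|x^*-y^*|\le(2C+1)|x-y|$. So each of the three terms in
\[
v(x)-v(y)=\bigl(v(x)-u(x^*)\bigr)+\bigl(u(x^*)-u(y^*)\bigr)+\bigl(u(y^*)-v(y)\bigr)
\]
is $o(|x-y|)$, uniformly as $|x-y|\to0$.
\end{proof}

It remains to add the residue classes one at a time and interpolate.

\begin{proof}[Proof of Theorem \ref{t:main}]
By \eqref{e:fast} and strict monotonicity, $q:=\sup_n a_{n+N}/a_n<1$. Consider the compact sets
\[
A_j=\{0\}\cup\{a_{i+kN}: 1\le i\le j,\ k\ge0\},\qquad 0\le j\le N.
\]
Let $j\ge1$ and let $x,y\in A_j$ be distinct. If either lies in $A_{j-1}$, then $d(x,A_{j-1})\le|x-y|$. Otherwise both are terms of $(a_{j+kN})_{k\ge0}$, so $d(x,A_{j-1})\le x\le|x-y|/(1-q)$. Starting from $A_0=\{0\}$ and applying Lemma~\ref{l:step} $N$ times, we see that $A_N=\{0\}\cup\{a_n:n\ge1\}$ is flexible.

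Choose $c$ so that $E^-=E\cap(-\infty,c)$ and $E^+=E\cap(c,\infty)$ both have positive measure. Take a flat $u$ on $A_N$ with $b_n:=a_n+u(a_n)\in E^-$ for all $n$. Flatness gives
\[
b_n\to u(0)\qquad\text{and}\qquad s_n:=\frac{b_n-b_{n+1}}{a_n-a_{n+1}}\to1 .
\]
Fix $m$ with $s_n>0$ for all $n\ge m$, and replace $b_1,\dots,b_{m-1}$ by any strictly decreasing list of points of $E^+$. Now every $s_n$ is positive, and still $s_n\to1$.

Let $f$ be the continuous function with $f(a_n)=b_n$ that is linear on each $[a_{n+1},a_n]$ and has slope $1$ outside $[0,a_1]$. Its slopes lie between two positive constants and tend to $1$ at the origin. Each difference quotient of $f$ is an average of these slopes, so $f$ is bi-Lipschitz and $f'(0)=1$.
\end{proof}

\section{The proofs of Theorems \ref{t:slow} and \ref{t:iff}}\label{S-3}

Both theorems follow from a single statement about the largest remaining gap,
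\[
g_n=\sup_{m\ge n}(a_m-a_{m+1}).
\]
The set below is essentially that of \cite[Proposition 3.2]{FLX24}; see also \cite[Section 2]{BY26}.

\begin{prop}\label{p:gap}
If $\liminf_n g_n/a_n=0$, then some compact set of positive measure contains no bi-Lipschitz image of $(a_n)$.
\end{prop}

\begin{proof}
For each $k\ge1$ choose $n_k$ with $g_{n_k}\le k^{-2}3^{-k}a_{n_k}$. Put $p_k=a_{n_k}/k$ and $w_k=kg_{n_k}$, so that $0<w_k\le3^{-k}p_k$, and let
\[
U_k=\bigcup_{j\in\Z}(jp_k-w_k,\,jp_k),\qquad E=[0,1]\setminus\bigcup_{k\ge1}U_k .
\]
Since $U_k$ occupies the right end of each period, $\Leb(U_k\cap[0,1])\le w_k/p_k\le3^{-k}$. Thus $E$ is compact and $\Leb(E)\ge1/2$.

Let $f$ be bi-Lipschitz with constant $L$, and fix $k>2L$. The interval $f([0,a_{n_k}])$ has length at least $a_{n_k}/L>p_k$. So there is $x\in[0,a_{n_k}]$ such that $f(x)$ is the midpoint of a component of $U_k$. Some $a_m$ lies within $g_{n_k}$ of $x$, and then $|f(a_m)-f(x)|\le Lg_{n_k}<w_k/2$. Hence $f(a_m)\in U_k$, and $f(a_m)\notin E$.
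\end{proof}

\begin{proof}[Proof of Theorem \ref{t:slow}]
We have $g_n/a_n\le\sup_{m\ge n}(1-a_{m+1}/a_m)\to0$, so Proposition~\ref{p:gap} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iff}]
If $\limsup_n a_{n+1}/a_n<1$, use Theorem~\ref{t:main}. Otherwise the bound $g_n/a_n\le M(1-a_{n+1}/a_n)$ shows that Proposition~\ref{p:gap} applies.
\end{proof}

\section{The proof of Theorem \ref{t:lac}}\label{S-4}

By Lemma~\ref{l:step}, every compact lacunary set of finite order is flexible. Flatness controls only short distances, so we pass to a larger set that contains arbitrarily small copies of the given one. For compact $K\subset[0,1]$, put
\[
\widehat K=\{0\}\cup\bigcup_{n\ge1}3^{-n}(1+K).
\]

\begin{lem}\label{l:hat}
If $K\subset[0,1]$ is lacunary of finite order, then so is $\widehat K$.
\end{lem}

\begin{proof}
If $K$ is a point, then $\widehat K$ is a geometric sequence together with $0$, which is a successor of $\{0\}$. By induction it suffices to show that $\widehat{K'}$ is a successor of $\widehat K$ whenever $K\subset K'\subset[0,1]$ satisfy \eqref{e:succ}.

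Let $x,y\in\widehat{K'}$ be distinct. The case $x=0$ is trivial, so let $x\in3^{-n}(1+K')$. If $y$ lies in the same piece, rescaling \eqref{e:succ} gives $d(x,\widehat K)\le C|x-y|$. Otherwise $|x-y|\ge3^{-n-1}$, and $d(x,\widehat K)\le3^{-n}\le3|x-y|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lac}]
Let $K$ be lacunary of finite order and let $\Leb(E)>0$. After an affine change of variable we may assume $K\subset[0,1]$. By Lemmas~\ref{l:hat} and~\ref{l:step}, there is a flat $u$ on $\widehat K$ with $x+u(x)\in E$ for all $x\in\widehat K$. For large $n$, the restriction of $u$ to $P=3^{-n}(1+K)$ is $\frac12$-Lipschitz. Extend this restriction to $\R$, linearly across the bounded gaps of $P$ and by constants on the two unbounded ones. The extension $\tilde u$ is again $\frac12$-Lipschitz. So $x\mapsto x+\tilde u(x)$ is bi-Lipschitz, and it maps $P$, an affine copy of $K$, into $E$.

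For (i), the proof of Theorem~\ref{t:main} shows that $K=A\cup\{0\}$ is lacunary of finite order. The set in (i) lies in $\widehat K$, so Lemma~\ref{l:hat} applies.

For (ii), we use a standard example. Let $D_k$ be the set of numbers in $[0,2)$ that have a binary expansion with at most $k$ nonzero digits. These sets are compact and increasing, $D_0=\{0\}$, and $S+S+S\subset D_3$. It suffices to show that $D_k$ is a successor of $D_{k-1}$.

Let $x\in D_k\setminus D_{k-1}$, and let $t$ be the place value of its last nonzero digit. Then $d(x,D_{k-1})\le t$. If $0<|y-x|<t/2$, the expansion of $y$ begins with that of $x$ (when $y>x$) or that of $x-t/2$ (when $y<x$), and has a further nonzero digit after it. Both $x$ and $x-t/2$ have exactly $k$ nonzero digits, so $y\notin D_k$. Hence \eqref{e:succ} holds with $C=2$.
\end{proof}

\end{document}
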